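# Higher Albanese manifolds as quotients of affine spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogov proved that the higher Albanese tower of a normal quasi-projective variety is definable in an o-minimal structure and that the higher Albanese images are quasi-projective. He also proved that the tower stops at its second level if a higher level is definably algebraic. We give short proofs of these theorems. The universal cover of a higher Albanese manifold is an affine space on which the Malcev group acts by affine maps. The subsets with bounded real part supply the definable structure, and the definability of the higher Albanese maps reduces to the boundedness of $t\log^m t$ near $0$.

## 1. Introduction

### 1.1. Higher Albanese manifolds

Let $(X,x)$ be a pointed normal quasi-projective variety. Write $G^s$ for the maximal $s$-step quotient of the Malcev completion of $\pi_1(X,x)$, write $\mathfrak g^s=\mathfrak g^s(X)$ for its Lie algebra, and let $\Gamma^s\subset G^s_{\mathbb Q}$ be the image of $\pi_1(X,x)$. Using the mixed Hodge structure on $\mathfrak g^s$, Hain and Zucker [HZ] defined complex manifolds
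$$\operatorname{Alb}^s(X)=\Gamma^s\backslash G^s_{\mathbb C}/\exp F^0\mathfrak g^s .$$
These come with projections $p^s\colon \operatorname{Alb}^s(X)\to\operatorname{Alb}^{s-1}(X)$ and compatible holomorphic maps $\operatorname{alb}^s\colon X\to \operatorname{Alb}^s(X)$, which induce $\pi_1(X,x)\to\Gamma^s$. The first level is the usual semiabelian Albanese variety.

### 1.2. Main results

We reprove both main theorems of [Rog1].

**Theorem A.** *The manifolds $\operatorname{Alb}^s(X)$, $s\ge1$, carry structures of $\mathbb R_{\rm alg}$-definable complex manifolds with the following properties.*

- *(i) Each $p^s$ is $\mathbb R_{\rm alg}$-definable.*
- *(ii) Each $p^s$ is a principal bundle under an $\mathbb R_{\rm alg}$-definable connected commutative complex Lie group $C^s$, which is the Jacobian of a mixed Hodge structure. The action is $\mathbb R_{\rm alg}$-definable, and so are holomorphic trivialisations over a finite open cover.*
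- *(iii) Each $\operatorname{alb}^s$ is $\mathbb R_{\rm an,exp}$-definable.*
- *(iv) On $\operatorname{Alb}^1(X)$ the structure agrees, over $\mathbb R_{\rm an,exp}$, with that of the semiabelian variety.*
- *(v) For every morphism $f$ of normal quasi-projective varieties, $\operatorname{Alb}^s(f)$ is $\mathbb R_{\rm alg}$-definable.*
- *(vi) The closure $Y$ of $\operatorname{alb}^s(X)$ is an analytic subset. With its reduced structure it is the definable analytification of a quasi-projective variety, and $X\to Y$ is a dominant algebraic morphism.*

**Remark 1.** Two points that are implicit in [Rog1] are spelled out here. The comparison (iv) is made there through $\operatorname{alb}^1$, hence over $\mathbb R_{\rm an,exp}$. Indeed, for $X=\mathbb C^\times$ the charts, there as here, are branches of the logarithm. In (vi), "image" has to mean closed image, as in [BBT1], because the set $\operatorname{alb}^s(X)$ is only constructible. For example, blow up a point of an abelian surface and remove the strict transform of a smooth curve through that point. The Albanese image is then not locally closed.

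**Theorem B.** *Let $s\ge3$, and assume one of the following:*

- *(i) $\operatorname{alb}^s$ is dominant;*
- *(ii) $\operatorname{Alb}^s(X)$ is definably biholomorphic to a quasi-projective variety.*

*Then $p^2$ is a principal $(\mathbb C^\times)^k$-bundle and $p^r$ is an isomorphism for all $r\geq3$. Hence the Malcev completion of $\pi_1(X)$ is at most two-step nilpotent.*

In (ii) one may use the definable structure of Theorem A, that of [Rog1], or any other for which $\operatorname{alb}^s$ is definable. Theorem B bears on Campana's question about nilpotent fundamental groups. See [CDHP, JL] for special varieties, and [PR] for a quasi-projective counterexample in general.

The proof of Theorem A in [Rog1] embeds a finite cover of $\operatorname{Alb}^s(X)$ in a mixed Hodge variety. It then applies the definability of mixed period maps [BBKT], which rests on the mixed $\mathrm{SL}_2$-orbit theorem, and the quasi-projectivity of their images [BBT2]. We use none of these. Apart from classical facts, our inputs are the construction of Hain and Zucker and the two general algebraisation theorems recalled in Section 3.

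Here is the idea. The Hodge grading $P$ is a derivation of $\mathfrak g^s_{\mathbb C}$ whose centraliser in $\mathfrak g^s_{\mathbb C}$ is $F^0$. So the universal cover of $\operatorname{Alb}^s(X)$ is the conjugacy class of $P$, which is an affine space. In this space Griffiths transversality becomes the equation $[u,du]=-du$. It forces $u=\sum z_jN_j+O(1)$ at infinity, with $N_j$ real, so $u$ has bounded real part on vertical strips. This gives definability. The same equation makes $Y$ finite over a torus bundle on an abelian variety, which gives quasi-projectivity.

Several ingredients have precedents.

- Defining charts by an equivariant retraction is the method of [BBKT], whose authors suggest that other definable structures might also serve.
- The affine action of a unipotent group on a space of gradings is classical [CKS, §2].
- Lemma 5.2 is related to the commutation relations in the local normal form of a period map [Pea].
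- The rigidity of deep extension data, used in Subsection 5.3, is a familiar principle; compare [Kat, BBT2, GGR]. For special varieties, [JL] realises the second Albanese manifold as a torus bundle over an abelian variety.

For Theorem B the closest work is [Rog2]. It combines transversality with the top cohomology of $\operatorname{Alb}^s(X)$, and a footnote there observes that the Deligne splitting makes the horizontal distribution proper in nilpotency class above two. We follow that plan. A single invariant differential form replaces its use of $q$-completeness and of the theorems of Hamm and Takeuchi.

### 1.3. Organisation of the paper

Sections 2 and 3 state the results we quote. Section 4 constructs the affine model and the definable structure. Theorem A is proved in Section 5 and Theorem B in Section 6.

**Conventions.** Varieties are complex and irreducible. Algebraic spaces are separated and of finite type. "Semialgebraic" means $\mathbb R_{\rm alg}$-definable, and "definable" alone refers to $\mathbb R_{\rm an,exp}$.

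## 2. Preliminaries from Hodge theory

### 2.1. The Deligne splitting

A mixed Hodge structure $V$ has a unique bigrading $V_{\mathbb C}=\bigoplus I^{p,q}$ such that
$$F^p=\bigoplus_{a\ge p}I^{a,b},\qquad W_m=\bigoplus_{a+b\le m}I^{a,b},\qquad \overline{I^{p,q}}\subset I^{q,p}\oplus\bigoplus_{a<q,\ b<p}I^{a,b}. \tag{1}$$
It is functorial and compatible with tensor products [CKS, §2]. The *types* of $V$ are the pairs $(p,q)$ with $I^{p,q}\ne0$, and they form a symmetric set. We call $V$ *1-motivic* if its types lie in $\{(-1,0),(0,-1),(-1,-1)\}$.

### 2.2. The canonical variation

**Theorem 2.1** (Hain [Hai]; Hain–Zucker [HZ, §§1, 4, 5]).

- *(i) The Lie algebra $\mathfrak g^s(X)$ has a graded-polarisable mixed Hodge structure, functorial in $(X,x)$, for which the bracket is a morphism. For $s=1$ it is the usual one on $H_1(X,\mathbb Q)$.*
- *(ii) Let $X$ be smooth, and let $J$ be the augmentation ideal. Then $R=\mathbb Q[\pi_1(X,x)]/J^{s+1}$ is an algebra in mixed Hodge structures, with $\mathfrak g^s$ as a substructure. It is the fibre of a unipotent variation on $X$, on which $\Gamma^s$ acts by left multiplication. At a point of the universal cover where the lift of $\operatorname{alb}^s$ equals $g\exp F^0\mathfrak g^s$, the Hodge filtration is $gF^\bullet R$.*
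- *(iii) This variation is good. That is, it satisfies Griffiths transversality, and on a smooth compactification with normal crossing boundary the following holds. The Hodge bundles extend to subbundles of the canonical extension, inducing the constant filtration on $\operatorname{Gr}^W$, and the logarithms of the local monodromies send $W_m$ into $W_{m-2}$.*

For normal $X$, choose a pointed resolution $\pi\colon\widehat X\to X$. It is surjective on fundamental groups, and $\operatorname{alb}^s_X$ is characterised by
$$\operatorname{alb}^s_X\circ\,\pi=\operatorname{Alb}^s(\pi)\circ\operatorname{alb}^s_{\widehat X}.$$
The structure $H_1(X)$ is 1-motivic, being a quotient of $H_1(\widehat X)$. The lower central quotients of $\mathfrak g^s$ are quotients of its tensor powers. Hence every type of $\mathfrak g^s$ satisfies
$$p\le0,\qquad q\le0,\qquad (p,q)\neq(0,0).\tag{2}$$

## 3. Preliminaries from o-minimal geometry

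The structure $\mathbb R_{\rm an,exp}$ is o-minimal [DM]. The function $e^{2\pi iz}$ is definable on vertical strips. A holomorphic map to a definable complex manifold, defined near a compact ball or polydisc, is definable on that ball or polydisc.

**Theorem 3.1** (Peterzil–Starchenko [PS, Corollary 4.5]). *A definable closed analytic subset of a reduced algebraic space is algebraic. Consequently, a definable holomorphic map between reduced algebraic spaces is algebraic.*

**Theorem 3.2** ([BBT1, Theorem 1.3]). *Let $\varphi$ be a proper definable holomorphic map from an algebraic space $S$ to a definable complex analytic space. Then $S\to\varphi(S)$ is the definable analytification of a morphism of algebraic spaces.*

Theorem 3.2 is used only in the last step of the proof of Theorem A(vi).

## 4. Nil-Jacobians

### 4.1. The affine model

A *datum* is a Lie algebra $\mathfrak g$ in graded-polarisable mixed $\mathbb Q$-Hodge structures, with types as in (2), together with a lattice $\Gamma\subset G_{\mathbb Q}$ in the corresponding unipotent group. A morphism of data respects the brackets, the Hodge structures and the lattices. Following [Rog1], we call
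$$A=\Gamma\backslash G_{\mathbb C}/F^0G,\qquad F^0G=\exp F^0\mathfrak g,$$
a *nil-Jacobian*. Recall that $\Gamma$ is cocompact in $G_{\mathbb R}$, and that it induces lattices in rational subgroups and quotients [Rag, Chapter II].

Let $P$ be the derivation of $\mathfrak g_{\mathbb C}$ that acts on $I^{p,q}$ by $p$. By (2),
$$F^0=\ker P,\qquad F^{-1}=\ker P(P+1).$$
By (1) and (2), the following are ideals:
$$\mathfrak n=\bigoplus_{p<0}I^{p,q},\qquad \overline{\mathfrak n}=\bigoplus_{q<0}I^{p,q},\qquad \mathfrak l=\mathfrak n\cap\overline{\mathfrak n}.$$
The ideal $\mathfrak l$ is defined over $\mathbb R$. We have $\mathfrak g_{\mathbb C}=F^0\oplus\mathfrak n$ and $\overline{\mathfrak n}=F^0\oplus\mathfrak l$.

We work in the Lie algebra $\mathfrak g_{\mathbb C}\rtimes\operatorname{Der}\mathfrak g_{\mathbb C}$, where $[\delta,\xi]=\delta\xi$, and write $g\cdot u$ for the adjoint action of $G_{\mathbb C}$. Set
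$$D=P+\mathfrak n,\qquad E=P+\overline P+\mathfrak g_{\mathbb R},\qquad \rho\colon D\to E,\quad \rho(u)=u+\overline u.$$
For $u\in D$, the operator $\operatorname{ad}u$ acts on $\operatorname{Gr}^W\mathfrak g_{\mathbb C}$ as $P$, because $\mathfrak g=W_{-1}\mathfrak g$.

**Lemma 4.1.** *Let $\delta$ be an invertible derivation of a real or complex nilpotent Lie algebra $\mathfrak m$. Then $\xi\mapsto e^\xi\cdot\delta$ is a bijection $\mathfrak m\to\delta+\mathfrak m$, polynomial in both directions.*

**Proof.** The equation $e^\xi\cdot\delta=\delta+v$ reads
$$\xi=-\delta^{-1}\Big(v+\tfrac12[\xi,\delta\xi]+\tfrac16[\xi,[\xi,\delta\xi]]+\cdots\Big).$$
Modulo any term of the lower central series, the right side depends only on $\xi$ modulo the preceding term. Iteration therefore gives a unique solution, polynomial in $v$. ∎

**Proposition 4.2.** *The map $g\mapsto g\cdot P$ identifies $G_{\mathbb C}/F^0G$ with $D$. The group $G_{\mathbb R}$ acts simply transitively on $E$, and $\rho$ is $G_{\mathbb R}$-equivariant.*

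**Proof.** We have $G_{\mathbb C}=\exp(\mathfrak n)\rtimes F^0G$, and $F^0G$ fixes $P$. So the first claim is Lemma 4.1 for $(\mathfrak n,P)$. The real derivation $P+\overline P$ acts on $\operatorname{Gr}^W_m$ by $m\ne0$, so the second claim is Lemma 4.1 for $(\mathfrak g_{\mathbb R},P+\overline P)$. Real elements commute with complex conjugation, which gives the third. ∎

Thus $A=\Gamma\backslash D$, where $\Gamma$ acts freely, properly discontinuously and by affine maps.

### 4.2. The definable structure

Call a subset of $D$ *narrow* if its image under $\rho$ is bounded. The kernel of $v\mapsto v+\overline v$ on $\mathfrak n$ is $i\mathfrak l_{\mathbb R}$. So a set is narrow exactly when it stays at bounded distance from $P+i\mathfrak l_{\mathbb R}$.

**Proposition 4.3.** *Every nil-Jacobian is a semialgebraic complex manifold in such a way that $D\to A$ is semialgebraic on all narrow semialgebraic sets. This structure is compatible with products, and morphisms of data induce semialgebraic maps.*

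**Proof.** The manifold $\Gamma\backslash E$ is compact. Cover it by finitely many open balls $B_i\subset E$ that inject into it. The sets $U_i=\rho^{-1}(B_i)$ then inject into $A$ and cover it. A bounded subset of $E$ meets only finitely many translates $\gamma B_i$. Hence the transition maps between the $U_i$ are given piecewise by finitely many affine maps, and every narrow set is covered by finitely many sets $\gamma U_i$. This proves the first claim. Compatibility with products is immediate.

A morphism $\phi\colon\mathfrak g\to\mathfrak g'$ satisfies $\phi P=P'\phi$. It therefore induces the affine map $P+v\mapsto P'+\phi(v)$ from $D$ to $D'$. Since $\phi$ is real, this map sends each $U_i$ to a narrow set. ∎

**Proposition 4.4.** *Let $\mathfrak z\subset\mathfrak g$ be a central Hodge substructure. Let $C$ and $A'$ be the nil-Jacobians of $\mathfrak z$ and of $\mathfrak g'=\mathfrak g/\mathfrak z$. Then $C$ is a semialgebraic complex Lie group, and $A\to A'$ is a principal $C$-bundle. Its action is semialgebraic, and it has semialgebraic holomorphic trivialisations over a finite open cover.*

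**Proof.** The group $C$ is the Jacobian of $\mathfrak z$. Its group operations and its action on $A$ come from morphisms of data, so they are semialgebraic. An element $\zeta\in\mathfrak z_{\mathbb C}$ translates $D$ by $-P\zeta$, and the quotient of $D$ by these translations is $D'$. Hence $C$ acts simply transitively on the fibres of $A\to A'$.

The map $\mathfrak l_{\mathbb R}\to\mathfrak l'_{\mathbb R}$ is onto. So $\mathfrak n\to\mathfrak n'$ has a complex linear section that sends $\mathfrak l'_{\mathbb R}$ into $\mathfrak l_{\mathbb R}$. The resulting section $D'\to D$ preserves narrowness. It therefore gives semialgebraic holomorphic sections over the charts of $A'$. ∎

**Proposition 4.5.** *If $\mathfrak g$ is 1-motivic, then $A$ is definably biholomorphic to an algebraic principal $(\mathbb C^\times)^k$-bundle over an abelian variety. In particular, $A$ is quasi-projective.*

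**Proof.** Since $W_{-3}=0$, the ideal $\mathfrak z=W_{-2}$ is central. Apply Proposition 4.4. The base $A'$ is the Jacobian of a polarisable structure of weight $-1$, so it is an abelian variety. The group $C$ is $\mathbb Z^k\backslash\mathbb C^k$, and its narrow sets are those with bounded real part. So $e^{2\pi iz}$ identifies $C$ definably with $(\mathbb C^\times)^k$. By Serre's GAGA the bundle is algebraic.

Cover $A'$ by finitely many compact balls $K_i$ near which the bundle has holomorphic sections. These sections on $K_i$, and the action of $C$, are definable both for our structure on $A$ and for the algebraic one. The resulting embeddings $C\times K_i\to A$ cover $A$, so the two structures agree. ∎

**Remark 2** (change of base point). Move $x$ along a path whose end point is sent to $u=g\cdot P$. This replaces $F^\bullet\mathfrak g$ by $\operatorname{Ad}(g)F^\bullet\mathfrak g$, and the canonical identification of the two Albanese manifolds is induced by $h\mapsto hg$. We check that it is semialgebraic.

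By Proposition 4.2, an element of $G_{\mathbb R}$ moves $u$ into $\rho^{-1}(\rho(P))\subset P+\mathfrak l$. By Lemma 4.1 we may therefore choose $g\in G_{\mathbb R}\exp\mathfrak l$. For such $g$, the spaces $\operatorname{Ad}(g)I^{p,q}$ satisfy (1) for the new filtration. So the new derivation is $P'=\operatorname{ad}u|_{\mathfrak g_{\mathbb C}}$. The identification is then the translation $P'+v\mapsto u+v$, which preserves narrowness.

## 5. o-minimal geometry of higher Albanese maps

From now on $\mathfrak g=\mathfrak g^s(X)$ and $A=\operatorname{Alb}^s(X)$. We put $a=\operatorname{alb}^s\circ\,\pi\colon\widehat X\to A$, where $\pi$ is a resolution.

### 5.1. Behaviour at infinity

Let $\overline X$ be a smooth projective compactification of $\widehat X$ with simple normal crossing boundary. Let $\Delta^n\subset\overline X$ be a coordinate polydisc in which the boundary is $t_1\cdots t_k=0$, where $k=0$ is allowed. Write $t_j=e^{2\pi iz_j}$ for $j\le k$. We first restate Theorem 2.1 in the affine model.

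**Lemma 5.1.** *Every local lift $u$ of $a$ to $D$ satisfies*
$$[u,du]=-du.\tag{3}$$
*Over $\Delta^n\cap\widehat X$, a multivalued lift has the form*
$$u=\exp\Big(\sum_{j\le k} z_jN_j\Big)\cdot\psi(t).\tag{4}$$
*Here $\psi\colon\Delta^n\to D$ is holomorphic, and the $N_j\in W_{-2}\mathfrak g_{\mathbb Q}$ are the commuting logarithms of the local monodromies.*

**Proof.** Morphisms of data preserve both statements, so we may assume $X=\widehat X$. Write $u=g\cdot P$ locally, with $g$ holomorphic, and put $\xi=g^{-1}dg$. Transversality says that $\xi F^pR\subset F^{p-1}R$. Applying this to $1\in F^0R$ shows that $\xi$ takes values in $F^{-1}\mathfrak g$, so $P(P\xi)=-P\xi$. Since $du=-g\cdot P\xi$, this is (3). In the same way, $N_j=N_j1\in W_{-2}$.

The stabiliser of the flag $F^\bullet R$ in $G_{\mathbb C}$ is $F^0G$, so $D$ is the orbit of this flag. By goodness, $\psi=\exp(-\sum z_jN_j)\cdot u$ extends holomorphically over $\Delta^n$, with values among the flags that induce the given filtration on $\operatorname{Gr}^WR$. These flags form a homogeneous space of the unipotent group $\exp W_{-1}\operatorname{End}R_{\mathbb C}$, hence an affine variety. Orbits of unipotent groups in affine varieties are closed. So $\psi$ takes values in $D$. ∎

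**Lemma 5.2.** *On $\{t_j=0\}$ we have $[N_j,\psi]=N_j$. Moreover, $u$ has narrow image on the set*
$$\Sigma=\{\,0\le\operatorname{Re}z_j<1\ \text{ for } j\le k,\quad |t_i|\le\tfrac12\ \text{ for } i\le n\,\}.$$

**Proof.** Substitute (4) into (3) and evaluate on $\partial/\partial z_j$. This gives
$$[\psi,M]=-M,\qquad M=[N_j,\psi]+2\pi i\,t_j\,\partial\psi/\partial t_j.$$
By continuity the identity also holds at a point with $t_j=0$. There write $\psi=g\cdot P$ and $N'=g^{-1}\cdot N_j$. The identity becomes $P(P+1)N'=0$, so
$$N'\in F^{-1}\cap W_{-2}\subset\overline{\mathfrak n}.$$
Since $\overline{\mathfrak n}$ is an ideal, $N_j\in\overline{\mathfrak n}$. Since $N_j$ is real, it lies in $\mathfrak n$, and hence so does $N'$. But $P$ is invertible on $\mathfrak n$. Therefore $PN'=-N'$, which is the first claim.

Put $h_j=[N_j,\psi]-N_j$. Expanding the exponential in (4) gives a finite sum
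$$u=\psi+\sum_j z_jN_j+\sum_{\alpha\neq0}z^\alpha c_\alpha(t).$$
The $N_j$ commute, so for every $j$ with $\alpha_j>0$ we have
$$c_\alpha=\frac1{\alpha!}(\operatorname{ad}N)^{\alpha-e_j}h_j.$$
As $h_j$ vanishes on $\{t_j=0\}$, the function $c_\alpha$ is divisible by $\prod_{\alpha_j>0}t_j$. Each $z_j^mt_j$ is bounded on $\Sigma$, so $u-\sum z_jN_j$ is bounded there. Finally, $\sum z_jN_j$ has bounded real part because the $N_j$ are real. ∎

### 5.2. Proof of Theorem A, items (i)–(v)

Give $A$ the structure of Proposition 4.3. Items (i) and (v) follow from that proposition, and by Remark 2 the base points play no role. Item (ii) is Proposition 4.4 for $\mathfrak z=\ker(\mathfrak g^s\to\mathfrak g^{s-1})$. Item (iv) is Proposition 4.5 for $\mathfrak g^1$: the torus bundle there is the one underlying the semiabelian variety, and GAGA determines its algebraic structure.

For (iii), observe that $\Sigma$ maps definably and bijectively onto $\widehat X\cap\{|t_i|\le\frac12\}$. The lift (4) is a polynomial in $z$ and $\psi(t)$, so it is definable on $\Sigma$. Its image is narrow by Lemma 5.2, so $a$ is definable on this piece of $\widehat X$ by Proposition 4.3. Since $\overline X$ is compact, finitely many such pieces cover $\widehat X$. Thus $a$ is definable. The graph of $\operatorname{alb}^s$ is the image of the graph of $a$ under $\pi\times\mathrm{id}$, so it is definable too. ∎

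### 5.3. Proof of Theorem A, item (vi)

**Step 1.** *An algebraic quotient of $A$.* Using a polarisation, write $\operatorname{Gr}^W_{-2}\mathfrak g$ as the direct sum of its rational classes of type $(-1,-1)$ and a Hodge substructure $T$. Let $\mathfrak k\subset W_{-2}\mathfrak g$ be the preimage of $T$. It is an ideal, because $[\mathfrak g,\mathfrak k]\subset W_{-3}\mathfrak g\subset\mathfrak k$.

The quotient $\mathfrak g/\mathfrak k$ is 1-motivic. By Proposition 4.5 its nil-Jacobian $A^\flat$ is quasi-projective. The composite $b\colon\widehat X\to A\to A^\flat$ is definable, hence algebraic by Theorem 3.1.

We shall twice use the following property:
$$\text{no nonzero rational vector of } \operatorname{Gr}^W_m\mathfrak k\text{ is killed by }P(P+1).\tag{5}$$
Indeed, such a vector lies in $F^{-1}\cap\overline{F^{-1}}$. This space is zero for $m\le-3$. For $m=-2$ it is the part of type $(-1,-1)$, which contains no nonzero rational vector of $T$.

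**Step 2.** *Making $a$ proper.* Choose $\overline X$ so that $b$ extends to a morphism from $\overline X$ to a projective closure of $A^\flat$. Let $X'\subset\overline X$ be the preimage of $A^\flat$. Then $b'\colon X'\to A^\flat$ is proper.

Consider (4) on a polydisc contained in $X'$. Since $b$ extends over this polydisc, each $N_j$ lies in $\mathfrak k$. Suppose $N_j\ne0$. By Lemma 5.2, its leading term in $\operatorname{Gr}^W\mathfrak k$ is killed by $P+1$, which contradicts (5). So all the $N_j$ vanish, and $u=\psi$.

Hence $a$ extends to a holomorphic map $a'\colon X'\to A$, which satisfies (3) by continuity. It is definable, because its graph is the closure of the graph of $a$. It is proper, because $b'$ is. In particular $a'(X')=Y$.

**Step 3.** *The fibres of $Y\to A^\flat$ are finite.* A fibre of $b'$ is compact and has finitely many irreducible components. Let $Z$ be a resolution of one of them. It suffices to show that $a'$ is constant on $Z$.

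Let $u\colon\widetilde Z\to D$ be a lift to the universal cover, and let $u_0$ be one of its values. Then $u-u_0$ takes values in $\mathfrak k_{\mathbb C}$. Suppose that $u$ is not constant, and let $m$ be minimal such that these values lie in $W_m\mathfrak k_{\mathbb C}$. Denote by
$$v\colon\widetilde Z\to\operatorname{Gr}^W_m\mathfrak k_{\mathbb C}$$
the class of $u-u_0$. Equation (3) gives $P\,dv=-dv$, so $Pv=-v$.

The monodromy of $Z$ fixes the image of $u_0$ in the affine model of $\mathfrak g/W_m\mathfrak k$, where the lattice acts freely. So each monodromy element has the form $e^c$ with $c\in W_m\mathfrak k_{\mathbb Q}$. It changes $v$ into $v-P[c]$, where $[c]\in\operatorname{Gr}^W_m\mathfrak k$ is the class of $c$. Both functions are killed by $P+1$. Hence $P(P+1)[c]=0$, and $[c]=0$ by (5).

Thus $v$ descends to the compact manifold $Z$ and is constant. It vanishes at one point, so $v=0$. This contradicts the choice of $m$.

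**Step 4.** *Algebraisation.* By Step 2 and Theorem 3.2, $Y$ is the definable analytification of a reduced irreducible algebraic space. The maps $X\to Y\to A^\flat$ are algebraic by Theorem 3.1, and the first is dominant. The second is proper, since $b'$ is proper and $a'(X')=Y$. It has finite fibres by Step 3. So $Y$ is finite over the quasi-projective variety $A^\flat$, and is therefore itself a quasi-projective variety. ∎

## 6. Algebraic geometry of higher Albanese manifolds

### 6.1. Two lemmas

**Lemma 6.1.** *If $a$ is a submersion at some point, then $\mathfrak g$ is 1-motivic.*

**Proof.** At such a point, (3) says that $\operatorname{ad}u=-1$ on all of $\mathfrak n$. This operator is conjugate to $P|_{\mathfrak n}$. So every type has $p\ge-1$, and by symmetry $q\ge-1$. ∎

**Lemma 6.2.** *Let $h$ be a holomorphic map from a complex manifold to a nil-Jacobian $A$. If $h^*$ is injective on complex cohomology, then $h$ is a submersion at some point.*

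**Proof.** Let $\Omega$ and $\Omega'$ be nonzero constant holomorphic volume forms on $\mathfrak n$ and on $\mathfrak n/\mathfrak l$, viewed as forms on $D$. The group $G_{\mathbb C}$ acts on $D$ by affine maps whose linear parts are unipotent and preserve $\mathfrak l$. So both forms are invariant, and $\omega=\Omega\wedge\overline{\Omega'}$ is a closed form on $A$.

Pull $\omega$ back to the compact manifold $\Gamma\backslash G_{\mathbb R}$ by $g\mapsto g\cdot P$. The differential of this map at the identity is $-P$. Hence:

- $\Omega$ becomes the wedge product of a basis of the annihilator of $F^0$ in $\mathfrak g_{\mathbb C}^*$;
- $\Omega'$ becomes that of the annihilator of $F^0\oplus\mathfrak l=\overline{\mathfrak n}$;
- $\overline{\Omega'}$ becomes that of the annihilator of $\mathfrak n$.

Since $\mathfrak g_{\mathbb C}=F^0\oplus\mathfrak n$, the pull-back of $\omega$ is a nonzero invariant form of top degree. Its integral is nonzero, so $[\omega]\ne0$. If $h$ were nowhere a submersion, we would have $h^*\Omega=0$, and hence $h^*[\omega]=0$. ∎

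### 6.2. Proof of Theorem B

We first show that $\mathfrak g=\mathfrak g^s(X)$ is 1-motivic.

In case (i), Theorem A(vi) shows that $Y=A$ and that $a$ is a dominant morphism of varieties. So $a$ is a submersion at some point, and Lemma 6.1 applies.

In case (ii), identify $A$ with a smooth quasi-projective variety $V$. The map $\operatorname{alb}^s\colon X\to V$ is definable, hence algebraic by Theorem 3.1. On fundamental groups it induces the canonical map to $\pi_1(V)=\Gamma^s$. Therefore $\mathfrak g^s(X)\to\mathfrak g^s(V)$ is a bijective morphism of mixed Hodge structures, hence an isomorphism.

Now $\operatorname{alb}^s_V\colon V\to\operatorname{Alb}^s(V)$ is a map of aspherical manifolds that is bijective on $\pi_1$, so it is a homotopy equivalence. Lemmas 6.2 and 6.1, applied to $V$, show that $\mathfrak g^s(V)$ is 1-motivic. Hence so is $\mathfrak g$.

In both cases it follows that $[\mathfrak g,[\mathfrak g,\mathfrak g]]\subset W_{-3}\mathfrak g=0$. Let $L^1\supset L^2\supset\cdots$ denote the lower central series. Since $s\ge3$, we obtain $L^3\mathfrak g^3=0$. For every $r\ge3$ this means $L^3\mathfrak g^r=L^4\mathfrak g^r$, and nilpotency forces $L^3\mathfrak g^r=0$. So $\mathfrak g^r\to\mathfrak g^2$ is an isomorphism of data, and $p^r$ is an isomorphism for $r\ge3$.

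Finally, $\ker(\mathfrak g^2\to\mathfrak g^1)=[\mathfrak g,\mathfrak g]$ lies in $W_{-2}\mathfrak g$, so it has type $(-1,-1)$. Its Jacobian $C^2$ is therefore $(\mathbb C^\times)^k$. ∎

## 7. Conclusion

Theorem A asserts that a suitable definable structure exists, and Theorem B holds for every such structure. We therefore did not need to compare our structure with that of [Rog1], which is built from the $\mathfrak{sl}_2$-splitting.

**Question.** For which varieties $X$ do the two structures on $\operatorname{Alb}^s(X)$ coincide?
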